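\documentclass[11pt]{article}
\usepackage[UKenglish]{babel}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ii}{\mathrm i}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\by}[1]{\overset{#1}{\approx}}

\title{Fermionic protocols with no shallow simulation by qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Information can be carried by qubits or by the occupation of fermionic modes. Moradi Kalarde et al.\ recently found correlations which take one round of communication with fermions and at least two with qubits, and conjectured that the gap grows with the size of the network. We prove this, with an optimal linear gap, by testing a hypothetical qubit simulation against independent runs of itself. The bound tolerates constant error and shared randomness. We then determine, for every connected network and up to constants, how many qubit rounds are needed to simulate one fermionic round. Finally, we give a problem which a constant-depth fermionic circuit in three dimensions solves with certainty, but which needs logarithmic depth on qubits, whatever their number and connectivity.
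\end{abstract}

\section{Introduction}

We compare two theories of local quantum information. In the theory of \emph{qubits}, operators belonging to different places commute. In the theory of \emph{fermionic modes}, observables belonging to different places commute, but they are built from operators which anticommute. Each theory can simulate the other, and we ask how much locality is lost when qubits simulate fermions. There are two standard ways to measure the loss.
\begin{itemize}
\item In a \emph{network}, one counts rounds of communication. Moradi Kalarde et al.\ \cite{MK} showed that one fermionic round cannot always be replaced by one qubit round. They conjectured that the number of qubit rounds needed grows with the size of the network. They also left open whether their separation can be made robust to error.
\item In a \emph{circuit}, one counts layers of gates. Simulations with logarithmic overhead go back to Bravyi and Kitaev \cite{BK}. Growing lower bounds are known for simulations that encode the fermionic operators locally \cite{Guaita}, but a simulation only has to reproduce the outputs, and need not encode anything.
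\end{itemize}
Our aim is to prove lower bounds which assume nothing about how the simulation works. We obtain the following.
\begin{enumerate}
\item On rings with $n$ nodes in total and hidden wiring, one fermionic round can require more than $n/12$ qubit rounds, even with constant error and shared randomness (Theorem~\ref{rings}). This proves the conjecture.
\item On any connected graph $G$ known to the nodes, the cost of simulating one fermionic round lies between $\theta(G)/4$ and $252(\theta(G)+1)$. Here $\theta(G)$ measures how far apart three routes between two distant regions of $G$ can stay (Theorem~\ref{graphs}).
\item Some problem solved by fermionic circuits of constant depth requires depth $\Omega(\log n)$ on qubits with arbitrary connectivity and ancillas (Theorem~\ref{circuits}). No larger gap is possible.
\end{enumerate}
We first explain the two ingredients informally.

\subsection{A sign that no node owns}

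Arrange some nodes in a ring, let neighbours share pairs of Majorana operators, and let each node measure the product of the two that it holds. The outcomes multiply to $-1$, whatever the length of the ring. The sign comes from carrying one anticommuting operator past all the others.

On a single known ring this is easy to imitate: one designated node outputs $-1$ and the others output $+1$. So we need experiments in which no node can take responsibility for the sign. We arrange this first by hiding the wiring, and then by letting inputs choose among the loops of a fixed network.

\subsection{Testing by repeated runs}

Our starting point is an idea of Moss and Perrone \cite{MP}. Two probabilistic computations may be indistinguishable in one run and yet be told apart by several independent runs. They call a monad \emph{observational} when such tests always suffice, and use this to turn an equation about copying into a structural property of a computation. We borrow the method rather than the theorems, since our setting is not cartesian.

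Suppose that a qubit protocol imitates the fermions. Take two or three independent runs of it, and let each local observable read part of its neighbourhood from one run and part from another, as in the inflation technique \cite{WSF,QInf}. The relations that the protocol satisfies force a repeated state to \emph{change sign} when its parts are permuted between the runs. For qubits, the overlap between the state and its permuted version is nonnegative. This contradiction is insensitive to the size of the neighbourhoods, which is why it survives a linear number of rounds.

\subsection{Outline}

In Section~\ref{background} we fix the two models of communication. In Section~\ref{runs} we prove the positivity property of repeated runs and apply it to rings. In Section~\ref{game} we introduce a game for five players and prove our main technical result, Theorem~\ref{main}, which bounds its value for qubits. We apply it to arbitrary networks in Section~\ref{networks} and to circuits in Section~\ref{shallow}. Earlier work is discussed in Section~\ref{conclusion}.

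\section{Background on protocols}\label{background}

A \emph{network} is a finite simple graph. A \emph{sign} is an element of $\{\pm1\}$, and an \emph{observable} will always be a self-adjoint unitary. We write $\{X,Y\}=XY+YX$.

\subsection{Qubits and light cones}

In a \emph{qubit protocol}, each node owns a Hilbert space of arbitrary dimension, which has a message register for each incident edge as a tensor factor. The initial state $\psi$ is a product of unit vectors, one per node. In a \emph{round}, each node applies a unitary to its space, and then the two message registers of each edge are exchanged. After the last round each node makes a projective measurement and outputs the result. By dilation, this covers arbitrary local instruments and classical messages.

The operations of a node may depend on its name, on its input, and on a random variable shared by all nodes and independent of the instance. Except in Section~\ref{hidden}, they may also depend on the whole graph. Our lower bounds concern average success probabilities, so in proving them we can fix the shared variable.

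\begin{lemma}\label{cone}
In an $r$-round qubit protocol, each sign output by a node $w$ is represented by an observable acting on the initial spaces of the nodes within distance $r$ of $w$. It depends only on the inputs and wiring in that ball. For a fixed instance these observables commute, and the outputs follow their joint distribution in $\psi$.
\end{lemma}

\begin{proof}
Conjugate the final measurements by the unitary of the whole protocol, one layer at a time. Operations disjoint from the current support cancel. Local unitaries do not enlarge the set of nodes in the support, and a layer of exchanges adds at most their neighbours.
\end{proof}

\subsection{Fermionic modes}

A fermionic \emph{mode} has two \emph{Majorana operators} $\gamma,\gamma'$. All Majorana operators are self-adjoint unitaries, and distinct ones anticommute. The mode is empty if $\ii\gamma\gamma'=1$ and occupied if $\ii\gamma\gamma'=-1$. An operator is \emph{even} if it is a linear combination of products of evenly many Majorana operators. Even operators built from disjoint sets of Majorana operators commute. For distinct $\alpha,\beta$, the \emph{exchange} $E=(1+\alpha\beta)/\sqrt2$ is an even unitary with
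\[
E^*\alpha E=\beta,\qquad E^*\beta E=-\alpha,
\]
which commutes with the other Majorana operators.

A \emph{fermionic protocol} is defined like a qubit protocol. Each node owns finitely many modes, initially empty. Its unitaries and measurement projections are even operators on its own modes, and messages consist of modes.

Given a linear order of the modes, the \emph{Jordan--Wigner representation} stores each occupation number in a qubit. A Majorana operator then acts as $X$ or $-Y$ on its own qubit, times $Z$ on all earlier qubits. In particular, an even operator on consecutive modes acts only on their qubits. See \cite{BK} for details.

\subsection{Links and relays}

A node can lay a \emph{link} to a neighbour in one round. It takes two empty modes, with Majorana operators $(\rho,\rho')$ and $(\kappa,\kappa')$. By an exchange it regroups them, up to sign, into modes $(\rho,\kappa)$ and $(\rho',\kappa')$, and it sends the second mode. The sender now holds $\rho,\kappa$, the receiver holds $\rho',\kappa'$, and the state is fixed by $\ii\rho\rho'$ and $\ii\kappa\kappa'$.

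A node with an incoming and an outgoing link \emph{relays} by measuring
\[
\ii\rho'_{\rm in}\rho_{\rm out}\qquad\text{and}\qquad \ii\kappa'_{\rm in}\kappa_{\rm out}.
\]
This is entanglement swapping, as the following identity shows.

\begin{lemma}\label{chain}
Let $\gamma_1,\dots,\gamma_{2m}$ be distinct Majorana operators, and let $\phi$ be fixed by every $\ii\gamma_{2j-1}\gamma_{2j}$. Then
\[
(\ii\gamma_1\gamma_{2m})\prod_{j=1}^{m-1}(\ii\gamma_{2j}\gamma_{2j+1})\,\phi=\phi.
\]
\end{lemma}

\begin{proof}
Since $\gamma_{2m}$ commutes with each factor of the product, the operator equals $\ii^m\gamma_1\cdots\gamma_{2m}=\prod_{j=1}^m\ii\gamma_{2j-1}\gamma_{2j}$.
\end{proof}

\begin{example}\label{oddring}
On a directed ring, let each node lay a link to its successor and output the value of $\ii\rho'_{\rm in}\rho_{\rm out}$. In the notation of Lemma~\ref{chain}, the first node measures $\ii\gamma_{2m}\gamma_1=-\ii\gamma_1\gamma_{2m}$. Hence the outputs multiply to $-1$ with certainty.
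\end{example}

\section{Repeated runs}\label{runs}

All our lower bounds rest on one property of ordinary tensor products.

\begin{lemma}\label{positive}
Let $\xi\in L\otimes R$ be a vector in a tensor product of Hilbert spaces. Let $\tau$ act on $(L\otimes R)^{\otimes m}$ by one permutation of the copies of $L$ and another of the copies of $R$. Then $\langle\xi^{\otimes m},\tau\xi^{\otimes m}\rangle\ge0$.
\end{lemma}

\begin{proof}
In Schmidt bases, $\xi$ has nonnegative coefficients. So does $\xi^{\otimes m}$ in the resulting product basis, and $\tau$ permutes this basis.
\end{proof}

\begin{example}
Let $p$ be a probability distribution on a finite set, and let $\xi=\sum_z\sqrt{p(z)}\,|z\rangle|z\rangle$. If $\tau$ swaps the two copies of $R$ in $\xi\otimes\xi$, the overlap is $\sum_zp(z)^2$. It equals $1$ exactly when sampling twice is the same as sampling once and copying, that is, when $p$ is copyable in the sense of \cite{MP}. We will see that imitating fermions requires a state which is copyable up to the sign $-1$.
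\end{example}

\subsection{Rings with hidden wiring}\label{hidden}

Take three directed paths with $4q$ nodes each, so that $n=12q$. A referee chooses a permutation $\pi\in S_3$ uniformly and joins the last node of path $i$ to the first node of path $\pi(i)$. The result is a union of rings. The nodes have distinct names and no inputs, and are not told $\pi$. Each outputs a sign, and they \emph{succeed} if on every ring the signs multiply to $-1$.

\begin{theorem}\label{rings}
A one-round fermionic protocol succeeds with certainty. Every qubit protocol with at most $n/12$ rounds fails with probability at least $(2-\sqrt2)/12>0.048$.
\end{theorem}

\begin{proof}
The first claim is Example~\ref{oddring}. For the second, let $E_\pi$ be the expected product of all $n$ outputs under the wiring $\pi$. Success requires this product to be $-\sgn\pi$, so put $e_\pi=-\sgn(\pi)E_\pi$. We show that, with the shared randomness fixed,
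\begin{equation}\label{bell}
\prod_{\pi\text{ even}}e_\pi+\prod_{\pi\text{ odd}}e_\pi\le\sqrt2 .
\end{equation}

Let $L_i$ and $R_i$ be the initial spaces of the first and second halves of path $i$. By Lemma~\ref{cone}, the product of the outputs in the middle two quarters of path $i$ is an observable on $L_i\otimes R_i$, independent of $\pi$. Applying it to the initial vector gives a unit vector $\xi_i\in L_i\otimes R_i$. When $\pi(i)=j$, the product over the last quarter of path $i$ and the first quarter of path $j$ likewise gives a unit vector $\eta_{ij}\in R_i\otimes L_j$, which depends only on $i$ and $j$. Therefore
\[
E_\pi=\langle\xi,\eta_\pi\rangle,\qquad
\xi=\bigotimes_i\xi_i,\qquad
\eta_\pi=\bigotimes_i\eta_{i\pi(i)} .
\]

Now take three runs, and put
\[
\Xi=\xi^{\otimes3},\qquad
\eta_+=\bigotimes_{\pi\text{ even}}\eta_\pi,\qquad
\eta_-=\bigotimes_{\pi\text{ odd}}\eta_\pi .
\]
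For each $(i,j)$, exactly one even and one odd permutation send $i$ to $j$. So $\eta_+$ and $\eta_-$ consist of the same nine vectors $\eta_{ij}$, distributed differently among the runs. Hence $\eta_-=\tau\eta_+$, where $\tau$ separately permutes the three copies of each $L_i$ and each $R_i$. Applying Lemma~\ref{positive} to each $\xi_i$ gives $\langle\Xi,\tau\Xi\rangle\ge0$. The left side of \eqref{bell} is thus
\[
-\langle\Xi,\eta_+\rangle+\langle\Xi,\eta_-\rangle
=\langle\Xi-\tau\Xi,\eta_-\rangle
\le\|\Xi-\tau\Xi\|\le\sqrt2 .
\]

For numbers in $[-1,1]$ we have $\prod e_\pi\ge1-\sum(1-e_\pi)$. So \eqref{bell} gives $\sum_{\pi\in S_3}(1-e_\pi)\ge2-\sqrt2$. The wiring $\pi$ has probability $1/6$, and the protocol fails on it with probability at least $(1-e_\pi)/2$.
\end{proof}

The order of growth is optimal, since in $n$ rounds every node can learn its whole ring.

\section{A game for five players}\label{game}

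We now want a separation in which the wiring is public. Indices in the following game lie in $\bZ_3$.

\begin{definition}
In the \emph{theta game}, Alice and Bob receive independent uniform questions $x,y\in\bZ_3$. They answer with signs $a_0,a_1,a_2$ and $b_0,b_1,b_2$ respectively. Three \emph{relays} receive no question, and relay $k$ answers with signs $s_k,t_k$. Put $j=x-y$, the unique index with $x+j=y-j$. The players win if
\begin{equation}\label{win}
a_j\,b_j\,s_j\,t_{x+j}=1
\qquad\text{and}\qquad
\prod_{k\in\bZ_3}a_kb_ks_kt_k=-1 .
\end{equation}
\end{definition}

This is a form of the Mermin--Peres magic square \cite{Mermin,Peres} in which the corrections from entanglement swapping come from different relays.

\subsection{Playing along paths}

Let $\Gamma_0,\Gamma_1,\Gamma_2$ be paths from a node $u$ to another node $v$. In the \emph{routed game}, $u$ plays Alice and $v$ plays Bob. Each interior node of $\Gamma_k$ outputs two signs for that path. We take $s_k$ to be the product of the first signs along $\Gamma_k$, and $t_k$ the product of the second signs.

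\begin{proposition}\label{perfect}
A one-round fermionic protocol wins the routed game with certainty.
\end{proposition}

\begin{proof}
Lay a separate link along each edge of each path, and let the interior nodes relay. Let $\rho_k,\kappa_k$ be the operators at the start of $\Gamma_k$, and $\rho'_k,\kappa'_k$ those at its end. Let $S_k,T_k$ be the observables for $s_k,t_k$. By Lemma~\ref{chain}, the state is fixed by $(\ii\rho_k\rho_k')S_k$ and by $(\ii\kappa_k\kappa'_k)T_k$. Since $(\ii\rho_k\kappa_l)(\ii\kappa'_l\rho'_k)=(\ii\rho_k\rho'_k)(\ii\kappa_l\kappa'_l)$, it is also fixed by
\begin{equation}\label{loop}
(\ii\rho_k\kappa_l)(\ii\kappa'_l\rho'_k)S_kT_l\qquad\text{for all }k,l.
\end{equation}

Alice obtains $a_k$ by measuring $\ii\rho_k\kappa_{x+k}$, and Bob obtains $b_k$ by measuring $\ii\kappa'_{y-k}\rho'_k$. The first winning condition is \eqref{loop} with $k=j$ and $l=x+j$. For the second, multiply \eqref{loop} over all $k$ with $l=x+k$. The permutation $k\mapsto x+k$ is even and $k\mapsto y-k$ is odd, so
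\[
\prod_k\ii\kappa'_{y-k}\rho'_k=-\prod_k\ii\kappa'_{x+k}\rho'_k .
\]
Hence the twelve answers multiply to $-1$.
\end{proof}

\begin{remark}\label{regroup}
Divide the output signs of the routed game among the five players. Alice must get the $a_k$, Bob must get the $b_k$, and relay $k$ may get only signs belonging to $\Gamma_k$. Each player then has a \emph{share} of each $s_k$ and $t_k$, namely the product of the factors it holds. Let Alice multiply $a_k$ by her shares of $s_k$ and $t_{x+k}$, let Bob multiply $b_k$ by his shares of $s_k$ and $t_{y-k}$, and let the relays answer with their shares. Both products in \eqref{win} are unchanged. So we may move relay outputs to Alice or Bob at no cost.
\end{remark}

\subsection{Separated strategies}

\begin{definition}
A \emph{separated strategy} consists of a finite tensor product $H$ of Hilbert spaces, a product unit vector $\psi\in H$, and an observable for each answer sign of each player on each of that player's questions. We require the following.
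\begin{enumerate}
\item Observables of different players commute, as do those of one player for one question.
\item Each player's observables act on a set of tensor factors, called its \emph{region}. Alice's region is disjoint from Bob's, and the regions of the three relays are pairwise disjoint.
\end{enumerate}
The answers are obtained by measuring $\psi$.
\end{definition}

A relay's region may overlap those of both Alice and Bob, so entanglement swapping is allowed.

\begin{theorem}\label{main}
Every separated strategy loses the theta game with probability at least $1/1890$.
\end{theorem}

The proof uses two lemmas. The first applies the test by repeated runs. It says that two observables of Alice cannot anticommute if they are predicted through two pairs of relays which have one answer in common.

\begin{lemma}\label{tworuns}
In a separated strategy, let $A_1,A_2$ be observables of Alice, let $B_1,B_2$ be observables of Bob, and let $R_k$ be an observable of relay $k$. For $k=1,2$ put $\delta_k=\|(A_k-B_kR_0R_k)\psi\|$. Then
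\[
\|\{A_1,A_2\}\psi\|+6(\delta_1+\delta_2)\ge\sqrt2 .
\]
\end{lemma}

\begin{proof}
By symmetry, assume $\delta_1\le\delta_2$. Put $\Psi=\psi\otimes\psi$. For a set $F$ of tensor factors of $H$, let $\sigma_F$ swap the two copies of those factors, and put
\[
X[F]=\sigma_F(X\otimes1)\sigma_F .
\]
Thus $X[F]$ reads the factors in $F$ from the second run and the others from the first. The map $X\mapsto X[F]$ is a homomorphism. Since $\psi$ is a product vector, $\sigma_F\Psi=\Psi$, and so $\|X[F]\Psi\|=\|X\psi\|$.

For a player's observable $X$, the operator $X[F]$ depends only on the part of $F$ in that player's region. Consequently, $X[F]$ and $Y[F']$ commute in each of two cases:
\begin{itemize}
\item[(a)] $X$ and $Y$ commute, and $F,F'$ agree on the intersection of their regions;
\item[(b)] $F,F'$ are complementary on that intersection, so that the operators act on disjoint factors of $H\otimes H$.
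\end{itemize}

Let $L$ be Alice's region, $M$ its complement, and $N$ the region of relay $0$. Bob's region lies in $M$. For $i,j\in\{1,2\}$, let $F_{ij}\subseteq N$ be the set for which $N\cap L$ is read from run $i$ and $N\cap M$ from run $j$. Put $R^{ij}=R_0[F_{ij}]$.

\emph{Step 1: Alice's anticommutator passes to the relay.} Put $\hat A_k=A_k[\emptyset]=A_k[M]$ and
\[
W_1=(B_1R_0R_1)[\emptyset],\qquad W_2=(B_2R_0R_2)[M].
\]
Each $\hat A_k$ commutes with both $W_1$ and $W_2$, and $\|(\hat A_k-W_k)\Psi\|=\delta_k$. So $\hat A_1\hat A_2\Psi$ is within $\delta_2$ of $W_2\hat A_1\Psi$, which is within $\delta_1$ of $W_2W_1\Psi$. The same holds with $1$ and $2$ interchanged.

By (b), each of the three factors of $W_1$ commutes with each of the three factors of $W_2$, except possibly for the pair $R^{11},R^{12}$. Hence $\{W_1,W_2\}$ is a unitary times $\{R^{11},R^{12}\}$, and
\begin{equation}\label{step1}
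\|\{R^{11},R^{12}\}\Psi\|\le\|\{A_1,A_2\}\psi\|+2\delta_1+2\delta_2 .
\end{equation}

\emph{Step 2: the relay is copyable up to sign.} The operator $A^i=A_1[F_{ij}]$ depends only on $i$, the operator $B^j=B_1[F_{ij}]$ depends only on $j$, and $C=R_1[F_{ij}]$ depends on neither. For any $i,j$, the operators $A^i,B^j,C$ commute with one another. By (a) and (b), they also commute with all four $R^{i'j'}$.

Since $A_1,B_1,R_0,R_1$ are commuting observables, $\|(R_0-A_1B_1R_1)\psi\|=\delta_1$. Therefore $\|(R^{ij}-A^iB^jC)\Psi\|=\delta_1$. Using this twice gives
\[
\|(R^{ij}R^{i'j'}-A^{i'}A^iB^{j'}B^j)\Psi\|\le2\delta_1 .
\]
In particular,
\begin{align*}
\|(\{R^{11},R^{12}\}-\{B^1,B^2\})\Psi\|&\le4\delta_1,\\
\|(R^{11}R^{22}+R^{12}R^{21}-A^2A^1\{B^1,B^2\})\Psi\|&\le4\delta_1 .
\end{align*}
As $A^2A^1$ is unitary, these and \eqref{step1} give
\begin{equation}\label{step2}
\|(R^{11}R^{22}+R^{12}R^{21})\Psi\|\le\|\{A_1,A_2\}\psi\|+10\delta_1+2\delta_2 .
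\end{equation}

\emph{Step 3: positivity.} Put $\xi=R_0\psi$. Then $R^{11}R^{22}\Psi=\xi\otimes\xi$ and $R^{12}R^{21}\Psi=\sigma_M(\xi\otimes\xi)$. By Lemma~\ref{positive}, these unit vectors have nonnegative inner product. So the left side of \eqref{step2} is at least $\sqrt2$. Finally, $10\delta_1+2\delta_2\le6(\delta_1+\delta_2)$.
\end{proof}

The second lemma adapts the usual rigidity calculation for the magic square; compare \cite{WBMS}. Given $x,y$ and $j=x-y$, let $A_{xy}$ be the observable for $a_j$ on question $x$. Let $W_{xy}$ be the observable for $b_js_jt_{y-j}$ on question $y$. Every $A_{xy}$ commutes with every $W_{x'y'}$. Let $\varepsilon_{xy}$ be the probability of losing on $(x,y)$, and put $\delta_{xy}=2\sqrt{\varepsilon_{xy}}$.

\begin{lemma}\label{square}
We have $\|(A_{xy}-W_{xy})\psi\|\le\delta_{xy}$ for all $x,y$, and $\|\{A_{11},A_{22}\}\psi\|\le\sum_{x,y}\delta_{xy}$.
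\end{lemma}

\begin{proof}
An observable $O$ which gives $-1$ with probability at most $\varepsilon$ satisfies $\|(O-1)\psi\|\le2\sqrt\varepsilon$. Apply this to the first condition in \eqref{win}, and to the product of the two conditions. We get
\[
\|(A_{xy}W_{xy}-1)\psi\|\le\delta_{xy},\qquad
\Bigl\|\Bigl(\prod_{y'\ne y}A_{xy'}\prod_{x'\ne x}W_{x'y}+1\Bigr)\psi\Bigr\|\le\delta_{xy},
\]
where in each expression the factors commute. This proves the first claim.

Write $X\by{xy}Y$ for $\|(X-Y)\psi\|\le\delta_{xy}$. This relation is preserved by multiplication on the left by unitaries. The two estimates above then give
\begin{align*}
A_{11}A_{22}
&\by{22}A_{11}W_{22}
\by{12}-A_{10}W_{02}
\by{10}-W_{02}W_{10}
\by{20}-A_{20}W_{02}W_{10}W_{20}\\
&\by{00}A_{20}A_{01}A_{02}W_{02}
\by{02}A_{20}A_{01}
\by{01}A_{20}W_{01}
\by{21}-A_{22}W_{11}
\by{11}-A_{22}A_{11}.
\end{align*}
Each pair of questions is used once.
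\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $k=1,2$, the observable $W_{kk}$ is the product of an observable of Bob, the observable for $s_0$, and the observable for $t_k$. So Lemma~\ref{tworuns} applies to $A_{11}$ and $A_{22}$. With Lemma~\ref{square} it gives
\[
\sqrt2\le\sum_{x,y}\delta_{xy}+6(\delta_{11}+\delta_{22}).
\]
Seven of the nine coefficients are $1$ and two are $7$. Let $\varepsilon=\frac19\sum\varepsilon_{xy}$ be the probability of losing. By Cauchy--Schwarz, $2\le105\sum\delta_{xy}^2=3780\,\varepsilon$.
\end{proof}

\section{Networks with known wiring}\label{networks}

The theta game needs two distant regions joined by three distant routes. We show that this configuration is the only obstacle to a local simulation.

\begin{definition}
Let $G$ be a connected network and $K\ge1$ an integer. A \emph{$K$-fat theta} in $G$ consists of connected sets of nodes $U,V$ and paths $P_0,P_1,P_2$, each starting in $U$ and ending in $V$, such that
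\[
\dist(U,V)\ge K,\qquad \dist(P_j,P_k)\ge K\quad(j\ne k).
\]
Let $\theta(G)$ be the largest such $K$, or $0$ if there is none.
\end{definition}

\begin{theorem}\label{graphs}
Let $G$ be a connected network.
\begin{enumerate}
\item There is a one-round fermionic protocol on $G$ such that any qubit protocol which reproduces its output distribution on every input, with total variation error less than $1/1890$, has at least $\theta(G)/4$ rounds.
\item Every fermionic protocol on $G$ with $f\ge1$ rounds is reproduced exactly by a qubit protocol with at most $252f(\theta(G)+1)$ rounds.
\end{enumerate}
\end{theorem}

\begin{example}
Join two nodes by three internally disjoint paths of length $3K$. This planar graph has maximum degree three and $n=9K-1$ nodes. Cutting the paths into thirds shows $\theta\ge K$. So one fermionic round can cost more than $n/36$ qubit rounds.
\end{example}

\begin{example}
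In the $L\times L$ grid, the two outer columns and three evenly spaced rows show $\theta\ge\lfloor(L-1)/2\rfloor$. The cost is therefore of the order of the diameter. Trees and rings have $\theta=0$, so hiding the wiring was essential in Theorem~\ref{rings}.
\end{example}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{graphs}(1)]
We may assume $K=\theta(G)\ge1$. Take a $K$-fat theta, choose $u\in U$ and $v\in V$, and choose paths $\Gamma_k$ from $u$ to $v$ inside $U\cup P_k\cup V$. By Proposition~\ref{perfect}, it is enough to show that a qubit protocol with $r<K/4$ rounds loses this routed game with probability at least $1/1890$.

Using Remark~\ref{regroup}, give Alice the outputs within distance $r$ of $U$, and Bob those within distance $r$ of $V$. Give relay $k$ the remaining outputs of $\Gamma_k$, which lie on $P_k$. The only inputs are at $u$ and $v$. So by Lemma~\ref{cone}, Alice's observables depend only on $x$, Bob's only on $y$, and those of the relays on neither. Any two observables which are required to commute occur together for some pair of questions, and hence do commute.

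Take the regions of Alice and Bob to be the $2r$-neighbourhoods of $U$ and $V$, and that of relay $k$ to be the $r$-neighbourhood of $P_k$. Since $4r<K$, the strategy is separated, and Theorem~\ref{main} applies.
\end{proof}

\subsection{The upper bound via cacti}

A \emph{cactus} is a connected graph in which every edge lies on at most one cycle. Fujiwara and Papasoglu showed that spaces without fat thetas coarsely resemble cacti \cite{FP}; see also \cite{CDNRV}. We prove the quantitative form that we need.

\begin{lemma}\label{quotient}
If a connected network $G$ has no $K$-fat theta, its nodes can be partitioned into \emph{cells}, each of diameter less than $14K$ in the metric of $G$, whose adjacency graph is a cactus.
\end{lemma}

\begin{proof}
Choose a root, and call the distance from it the \emph{level}. A \emph{piece} of level $i$ is a component $Z$ of the subgraph induced on levels at least $i$. Its \emph{base} $\partial Z$ is its set of nodes of level $i$. The bases partition $G$. Each piece of level $i+1$ lies in a unique piece of level $i$, its \emph{parent}, and this makes the pieces a tree. Every edge lies within a base or joins the bases of a child and its parent. Every node in the base of a child has a neighbour in the base of its parent.

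No base contains three nodes at pairwise distances at least $3K$. Otherwise its level $i$ is at least $K$, and we can follow shortest paths from these nodes towards the root for $K$ steps. The three paths stay at distance at least $K$ from one another. They join $Z$ to the ball of radius $i-K$ around the root, giving a $K$-fat theta.

Call $Z$ \emph{wide} if $\partial Z$ contains nodes $a,b$ at distance at least $14K$, and \emph{narrow} otherwise. A narrow base will be one cell. In a wide base, every node is at distance less than $3K$ from $a$ or from $b$. This splits the base into two cells, its \emph{sides}. They have diameter at most $6K-2$ and are at distance more than $8K$ from each other. In particular, no side of any piece is adjacent to both sides of another.

Call a child of a wide piece \emph{crossing} if it is adjacent to both sides. By the last observation, a wide child of a wide piece is crossing, and adjacency matches its sides bijectively with those of its parent.

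We claim that a wide piece $Z$, of level $i$, has at most one crossing child. Let $U,V$ be the balls of radius $4K$ around $a,b$. Two crossing children would contain paths $P_1,P_2$ from $U$ to $V$, one in each child. By passing to minimal subpaths, we can assume that their nodes are at distance at least $4K$ from both $a$ and $b$. Any node of $Z$ of level at most $i+K$ is within $K$ of $\partial Z$, and so is at distance less than $4K$ from $a$ or $b$. Hence $P_1$ and $P_2$ lie at levels greater than $i+K$. They are at distance at least $K$ from each other, since a path between different children must visit level $i$. Adding a path $P_0$ from $a$ to $b$ in levels at most $i$ gives a $K$-fat theta. This proves the claim.

It follows that the wide pieces form disjoint descending chains in the tree. A maximal chain gives two parallel paths of cells. They are joined at the narrow parent of its first piece and at the narrow crossing child, if any, of its last piece. Every other parent--child pair contributes a single edge between cells, which is a bridge. So the graph of cells is a cactus.
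\end{proof}

\begin{lemma}\label{cactus}
On a cactus, every $f$-round fermionic protocol is reproduced exactly by a qubit protocol with $8f$ rounds.
\end{lemma}

\begin{proof}
Choose a root. A \emph{block} $\beta$ is a bridge or a cycle. Its \emph{top} is its node nearest the root, and we list its other nodes in order as $b_1,\dots,b_m$. Define lists recursively: $D(\beta)$ is the concatenation $T(b_1)\cdots T(b_m)$, and $T(a)$ is $a$ followed by the lists $D(\beta)$ for the blocks with top $a$. The list $T(\text{root})$ orders all the nodes.

Use the Jordan--Wigner representation for this order, with each node holding the qubits of its own modes. For each block $\beta$, give its top an additional \emph{counter} qubit. We maintain the invariant that, in every basis state of the superposition, this counter equals the parity of the total occupation of $D(\beta)$. Initially all qubits are $0$. Even operations at a node act on its own qubits and preserve the invariant.

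Consider an even unitary on the modes of adjacent nodes $a<b$, whose edge lies in the block $\beta$. In the representation it acts as one of two unitaries on the qubits of $a$ and $b$. The choice is determined by the occupation parity of the set $I$ of nodes strictly between them. There are three cases.
\begin{itemize}
\item If $a=b_i$ and $b=b_{i+1}$, then $I$ is the union of the $D(\beta')$ with top $a$.
\item If $a$ is the top and $b=b_1$, then $I$ is the union of the $D(\beta')$ with top $a$ which precede $D(\beta)$.
\item If $a$ is the top and $b=b_m$, then $I$ is that same union together with $D(\beta)\setminus T(b)$.
\end{itemize}
In the last two cases, first add the parity of $b$'s modes to the counter of $\beta$, modulo $2$. Now, in every case, the parity of $I$ is a sum of counters held by $a$ and $b$. Apply the appropriate unitary controlled on this sum. In the last two cases, add the parity of $b$'s modes to the counter of $\beta$ again. This restores the invariant, since every other $D(\beta')$ contains both or neither of $a,b$, as does $D(\beta)$ in the first case. So the operation is simulated by a unitary on the registers of $a$ and $b$.

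The communication in a fermionic round is a product of commuting even unitaries, one per edge. Removing one edge from each cycle splits the edges of a cactus into two forests. Each forest splits, by parity of depth, into two families of vertex-disjoint stars. We handle each of the four families in two rounds: the centres collect the registers of their leaves, apply the edge unitaries, and return the registers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{graphs}(2)]
Apply Lemma~\ref{quotient} with $K=\theta(G)+1$. Merging the nodes of each cell turns the protocol into an $f$-round protocol on a cactus, which we simulate by Lemma~\ref{cactus}. In $G$, let one chosen node of each cell act for that cell. Chosen nodes of adjacent cells are within distance $28K$. Collecting inputs and distributing outputs take at most $14K$ rounds each. The total is at most $8f\cdot28K+28K\le252fK$.
\end{proof}

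\section{Shallow circuits}\label{shallow}

A \emph{circuit} of depth $d$ and arity $g$ has $d$ layers, each consisting of unitaries on disjoint sets of at most $g$ wires. The wires are all qubits or all modes; in the latter case the gates must be even. The input bits are written on designated wires, all other wires start at $0$, and designated output wires are measured in the standard basis at the end. We also allow a qubit circuit to be chosen at random, independently of its input.

Such a circuit has no prescribed geometry, so it can bring any three given routes close together. As in \cite{BGK}, we overcome this by letting the input choose where the game is played.

\begin{theorem}\label{circuits}
For infinitely many $n$ there is an input--output relation, with boundedly many bits at each of $n$ sites of a three-dimensional lattice, and a distribution on its inputs, with the following properties.
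\begin{enumerate}
\item A fermionic circuit of depth two and bounded arity, with geometrically local gates, satisfies the relation with certainty.
\item For all sufficiently large $n$, every qubit circuit of arity $g\ge2$ and depth at most $\log n/(13\log g)$ satisfies it with probability at most $n^{-1/6}$. The number of ancillas and the connectivity are unrestricted.
\end{enumerate}
\end{theorem}

We first describe the relation. In the cube $\{1,\dots,2N\}^3$, choose $u\in\{1,\dots,N\}^3$ and $v\in\{N+1,\dots,2N\}^3$ independently and uniformly. Index the coordinates by $\bZ_3$. Let $\Gamma_k$ go from $u$ to $v$ in three straight segments, increasing coordinate $k$, then $k+1$, then $k+2$. These paths follow edges of the box with corners $u,v$, and meet only at their ends.

Choose uniform questions $x,y$. The input at each site is a label from a fixed finite set. It says that the site is Alice with question $x$, or Bob with question $y$, or an interior node with given incoming and outgoing directions, or idle. Each site has three output bits, read as signs, of which an interior node uses two.

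We place $m=\lceil1890\ln N\rceil$ independent copies of this instance side by side, so that $n=8mN^3$. The relation holds if all $m$ routed games are won. On inputs not of this form, every output is allowed.

\begin{proof}[Proof of Theorem~\ref{circuits}]
For (1), place two empty modes $(\rho,\rho')$ and $(\kappa,\kappa')$ on each lattice edge. Assign the unprimed operators to its lower endpoint and the primed ones to its upper endpoint. Every edge is then already a link. Give each site three output modes. Controlled on its label, the site uses exchanges to move the Majorana operators that it must measure in Proposition~\ref{perfect} into its output modes.

This is one even gate on the site's input, output and incident edge modes. It commutes with all Majorana operators assigned to other sites. The lattice is bipartite, so these gates fit into two layers. Measuring the output modes implements the winning strategy.

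For (2), we may fix the qubit circuit. Let $d$ be its depth. Regard the input as written by $X$ gates on the all-zero product state. Each output is then represented by an observable on its backward light cone, which depends only on the input bits in that cone. A cone contains at most $g^d$ wires, and a wire lies in at most $g^d$ cones.

For a site $p$, let $\Lambda(p)$ consist of its input wires and the cones of its outputs. Say that $p$ and $p'$ \emph{clash} if $\Lambda(p)$ and $\Lambda(p')$ meet. Each site clashes with at most $\Delta=O(g^{2d})$ sites. Call a placement of the paths \emph{good} if there is no clash between the members of any of the following pairs:
\begin{itemize}
\item a first segment and a last segment in the same copy;
\item two different middle segments in the same copy;
\item one of $u,v$ and a middle segment in the same copy;
\item two segments in different copies.
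\end{itemize}

The lines containing the three segments of $\Gamma_k$ are determined, respectively, by
\[
(u_{k+1},u_{k+2}),\qquad(v_k,u_{k+2}),\qquad(v_k,v_{k+1}).
\]
Each line contains a given site with probability at most $N^{-2}$. For a pair of the first, second or fourth kind, the two lines are independent. So they contain given sites $p$ and $p'$, respectively, with probability at most $N^{-4}$. The same bound holds for the third kind, which constrains three coordinates of one corner and one of the other. A cube has $8N^3$ sites, so each listed pair has a clash with probability at most $8\Delta/N$. Hence the placement is good except with probability $O(m^2g^{2d}/N)$.

Fix a good placement, so that the only varying inputs are the questions. In each copy, use Remark~\ref{regroup} to give Alice the first segments, Bob the last segments, and relay $k$ the rest of $\Gamma_k$. Let a player's region be the union of the $\Lambda(p)$ over its sites. The first two conditions give the required disjointness of regions. The first, third and fourth ensure that each player's observables depend on no question but its own. So each copy is played by a separated strategy.

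By the fourth condition, different copies involve disjoint sets of wires. They are therefore won independently. By Theorem~\ref{main}, the success probability is at most
\[
(1-1/1890)^m+O(m^2g^{2d}/N).
\]
The first term is at most $1/N$. Since $N=n^{1/3-o(1)}$ and $g^{2d}\le n^{2/13}$, the sum is at most $n^{-7/39+o(1)}$, which is eventually less than $n^{-1/6}$.
\end{proof}

For each fixed input, the fermionic circuit above consists only of exchanges. So the separation already holds for classically controlled free fermions.

\begin{remark}
Logarithmic depth always suffices, by a standard parallelization argument \cite{MN}. Before each layer of a fermionic circuit on $n$ modes, change the Jordan--Wigner order so that each gate acts on consecutive modes. This amounts to a controlled-$Z$ gate for each inverted pair. Copy every qubit $n$ times in the standard basis using a tree of CNOT gates, apply all the controlled-$Z$ gates in one layer, and undo the copying. Fermionic depth $d$ is thus simulated exactly in qubit depth $O(d\log n)$.
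\end{remark}

\section{Conclusion}\label{conclusion}

\subsection{Related work}

The closest work is that of Moradi Kalarde et al.\ \cite{MK}, which introduced the comparison by rounds and the use of hidden wirings of loops. It separates one round from two for exact simulation, using self-testing. Self-testing in fermionic networks is developed further in \cite{MMR}. Our experiments differ from theirs, and we make no claim about the cost of their particular correlations. The comparison of even and odd permutations in Theorem~\ref{rings} is the one behind P\'olya's observation that signs on the entries cannot turn a $3\times3$ permanent into a determinant \cite{Polya}.

Bravyi and Kitaev \cite{BK} simulate a fermionic gate with logarithmically many qubit gates, and with constantly many on graphs of bounded degree once an entangled code state is available. See \cite{MKGL} for recent parallel simulations. Guaita \cite{Guaita} showed that overlapping cycles force local encodings to use states that need deep circuits to prepare. Our lower bounds have the same geometric origin, but apply to every protocol with the right outputs. The detection of statistics at a junction of three paths goes back at least to Levin and Wen \cite{LW}.

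Testing by repeated runs, and reading copyability as such a test, come from \cite{MP}. Rewiring independent copies of sources is the inflation technique \cite{WSF,QInf}, and Lemma~\ref{positive} for two copies is the positivity underlying the swap test. A magic square made from six Majorana operators appears in \cite{IMOK}, and the combination of the magic square with entanglement swapping in \cite{BGKT}. Theorems~\ref{graphs} and~\ref{circuits} separate fermions from qubits in the way that \cite{LNR} and \cite{BGK} separate qubits from classical bits.

\subsection{Summary}

Independent runs of a qubit protocol obey a positivity condition which fermions violate. From this we obtained a linear gap in rounds (Theorem~\ref{rings}), the cost of simulating one round on every connected network up to constants (Theorem~\ref{graphs}), and an optimal logarithmic gap in circuit depth (Theorem~\ref{circuits}).

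The lower bounds allow shared randomness and constant total error. They assume that there is no prior entanglement between nodes and no free global classical communication. Our tasks are checked by long parities, so it remains open whether fermions also help with locally checkable problems such as colouring.

\begin{thebibliography}{99}

\bibitem{BGK} S.~Bravyi, D.~Gosset and R.~K\"onig. Quantum advantage with shallow circuits. \emph{Science} 362 (2018), 308--311.

\bibitem{BGKT} S.~Bravyi, D.~Gosset, R.~K\"onig and M.~Tomamichel. Quantum advantage with noisy shallow circuits. \emph{Nature Physics} 16 (2020), 1040--1045.

\bibitem{BK} S.~Bravyi and A.~Kitaev. Fermionic quantum computation. \emph{Annals of Physics} 298 (2002), 210--226.

\bibitem{CDNRV} V.~Chepoi, F.~Dragan, I.~Newman, Y.~Rabinovich and Y.~Vax\`es. Constant approximation algorithms for embedding graph metrics into trees and outerplanar graphs. \emph{Discrete \& Computational Geometry} 47 (2012), 187--214.

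\bibitem{FP} K.~Fujiwara and P.~Papasoglu. A coarse-geometry characterization of cacti. Preprint, 2023.

\bibitem{Guaita} T.~Guaita. On the locality of qubit encodings of local fermionic modes. \emph{Quantum} 9 (2025).

\bibitem{IMOK} A.~A.~M.~Irfan, K.~Mayer, G.~Ortiz and E.~Knill. Certified quantum measurement of Majorana fermions. \emph{Physical Review A} 101 (2020).

\bibitem{LNR} F.~Le Gall, H.~Nishimura and A.~Rosmanis. Quantum advantage for the LOCAL model in distributed computing. In \emph{STACS}, 2019.

\bibitem{LW} M.~Levin and X.-G.~Wen. Fermions, strings, and gauge fields in lattice spin models. \emph{Physical Review B} 67 (2003), 245316.

\bibitem{MKGL} N.~Maskara, M.~Kalinowski, D.~Gonz\'alez-Cuadra and M.~D.~Lukin. Fast simulation of fermions with reconfigurable qubits. Preprint, 2025.

\bibitem{Mermin} N.~D.~Mermin. Simple unified form for the major no-hidden-variables theorems. \emph{Physical Review Letters} 65 (1990), 3373--3376.

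\bibitem{MN} C.~Moore and M.~Nilsson. Parallel quantum computation and quantum codes. \emph{SIAM Journal on Computing} 31 (2001), 799--815.

\bibitem{MK} F.~Moradi Kalarde, S.~Boreiri, X.~Xu, L.~Tendick, S.~Beigi, P.~Perinotti, T.~Guaita and M.-O.~Renou. Fermions are fundamentally more nonlocal than Bosons. arXiv:2606.12363, 2026.

\bibitem{MMR} F.~Moradi Kalarde, L.~Mu\~necas Tom\'as and M.-O.~Renou. Self-testing in fermionic networks. arXiv:2611.25074, 2026.

\bibitem{MP} S.~Moss and P.~Perrone. Probability monads with submonads of deterministic states. In \emph{LICS}, 2022. Extended version: arXiv:2204.07003.

\bibitem{Peres} A.~Peres. Incompatible results of quantum measurements. \emph{Physics Letters A} 151 (1990), 107--108.

\bibitem{Polya} G.~P\'olya. Aufgabe 424. \emph{Archiv der Mathematik und Physik} (3) 20 (1913), 271.

\bibitem{QInf} E.~Wolfe, A.~Pozas-Kerstjens, M.~Grinberg, D.~Rosset, A.~Ac\'in and M.~Navascu\'es. Quantum inflation: a general approach to quantum causal compatibility. \emph{Physical Review X} 11 (2021), 021043.

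\bibitem{WSF} E.~Wolfe, R.~W.~Spekkens and T.~Fritz. The inflation technique for causal inference with latent variables. \emph{Journal of Causal Inference} 7 (2019).

\bibitem{WBMS} X.~Wu, J.-D.~Bancal, M.~McKague and V.~Scarani. Device-independent parallel self-testing of two singlets. \emph{Physical Review A} 93 (2016), 062121.

\end{thebibliography}

\end{document}
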